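\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}

\let\mod=\undefined
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}
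\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\bdim}{\mathbf{dim}}

\newtheorem*{lemm}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem{theo}{Theorem}

\title[Singularities of varieties of homogeneous modules]
{Singularities and zero sets of semi-invariants for homogeneous modules over canonical algebras: exact criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\bh$ be the dimension vector of a simple homogeneous module over a canonical algebra of type $(m_1, \ldots, m_n)$. For every type and every $p$ we decide when the variety of modules of dimension vector $p \bh$ is a complete intersection, when it is normal, and when its coordinate ring is free over the semi-invariants. In characteristic zero we prove that it has rational singularities whenever it is irreducible, as a case of a theorem on tilted and concealed-canonical algebras. We also show that the closure of the set of regular modules is normal for all $p$ if and only if $\sum 1 / m_i \geq n - 4$. Otherwise it is neither normal nor Cohen--Macaulay for all large $p$, contrary to an expectation of Bobi\'nski and Zwara.
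\end{abstract}

\maketitle

We work over an algebraically closed field $k$, whose characteristic is arbitrary unless stated otherwise. For integers $i$ and $j$, the set of integers $l$ with $i \leq l \leq j$ is written $[i, j]$.

\section*{Introduction and main results}

Let $\Lambda$ be a canonical algebra of type $\bm = (m_1, \ldots, m_n)$ in the sense of Ringel~\cite{Rin} (see~\ref{can}), let $\bh$ be the dimension vector whose coordinates all equal $1$, and put
\[
\delta = \tfrac{1}{2} \bigl( n - 2 - \tfrac{1}{m_1} - \cdots - \tfrac{1}{m_n} \bigr).
\]
We study the varieties $\mod_\Lambda (p \bh)$ of $\Lambda$-modules of dimension vector $p \bh$. The closure $\Reg_\Lambda (p \bh)$ of the set of regular modules is an irreducible component of $\mod_\Lambda (p \bh)$. Its dimension is the expected one, $a (p \bh)$ (see~\ref{setup}).

Module varieties over canonical algebras were investigated by Barot and Schr\"oer~\cite{BarSch} and, in the tame case, by Bobi\'nski and Skowro\'nski~\cite{BobSko}. Bobi\'nski proved in~\cite{BobReg} that, for dimension vectors of regular modules, irreducibility and normality are equivalent, and he expressed these properties through the Ringel form. In~\cite{BobHom} he deduced that the varieties $\mod_\Lambda (p \bh)$ are complete intersections (respectively, normal) for all $p$ if and only if $\delta \leq 1$ (respectively, $\delta < 1$), and he treated each $p$ when $\delta = 1$.

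Our first theorem covers every type and every $p$, and it strengthens normality to rational singularities. For an integer $t \geq 0$ let $r_i (t)$ be the remainder of $t$ modulo $m_i$, and put
\[
e (t) = (\delta + 1) t^2 - \sum_{i \in [1, n]} \frac{r_i (t) (m_i - r_i (t))}{2 m_i}.
\]

\begin{theo} \label{theoexact}
Let $\Lambda$ be a canonical algebra and $p \geq 1$.
\begin{enumerate}
\item If $e (p) < 2 p^2$, then $\mod_\Lambda (p \bh)$ is a normal complete intersection. It has rational singularities if $\operatorname{char} k = 0$.
\item If $e (p) = 2 p^2$, then $\mod_\Lambda (p \bh)$ is a non-normal complete intersection with $1 + \prod_{i} \binom{m_i}{r_i (p)}$ irreducible components.
\item If $e (p) > 2 p^2$, then $\mod_\Lambda (p \bh)$ has dimension $a (p \bh) + e (p) - 2 p^2$ and is neither normal nor a complete intersection.
\end{enumerate}
\end{theo}

The assertion on rational singularities comes from a more general result. For a scheme $X$ let $X_r$ be its $r$-th jet scheme, whose points are the $k [\varepsilon] / (\varepsilon^{r + 1})$-points of $X$.

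\begin{theo} \label{theojets}
Let $\Lambda$ be a tilted or a concealed-canonical algebra, let $\bd$ be any dimension vector, and let $X$ be the scheme of $\Lambda$-modules of dimension vector $\bd$.
\begin{enumerate}
\item We have $\dim X_r = (r + 1) \dim X$ for all $r \geq 0$.
\item Assume that $\Ext_\Lambda^2 (M, M) = 0$ for some module $M$ of dimension vector $\bd$. Then $\mod_\Lambda (\bd)$ is irreducible if and only if it is normal, if and only if all $X_r$ are irreducible. If $\operatorname{char} k = 0$, these conditions hold if and only if $\mod_\Lambda (\bd)$ has rational singularities.
\end{enumerate}
\end{theo}

The assumption in~(2) holds for the dimension vectors of all indecomposable modules and of all regular modules. The passage from jets to rational singularities is Musta\c{t}\u{a}'s theorem~\cite{Mus}, which Budur~\cite{Bud} and Vernet~\cite{Ver} have applied to moment maps of quivers. In characteristic zero part~(1) means that the log canonical threshold of $X$ equals its codimension. A real counterpart of this for the single relation $M_1 \cdots M_l = 0$ appears in the work of Pepin Lehalleur and Rim\'anyi~\cite{PLR}.

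When $\mod_\Lambda (p \bh)$ is reducible, the natural question is whether its component $\Reg_\Lambda (p \bh)$ remains normal. Bobi\'nski and Zwara proved that it is always regular in codimension one, and they stated the expectation that components of this kind are normal~\cite[Introduction and Theorem~1]{BobZwa}. We find the exact range of types in which this is true.

\begin{theo} \label{theoreg}
Let $\Lambda$ be a canonical algebra.
\begin{enumerate}
\item If $\delta \leq 1$, then $\Reg_\Lambda (p \bh)$ is normal and Cohen--Macaulay for all $p \geq 1$. It has rational singularities if $\operatorname{char} k = 0$.
\item If $\delta > 1$, then $\Reg_\Lambda (p \bh)$ is neither normal nor Cohen--Macaulay for all sufficiently large $p$.
\end{enumerate}
\end{theo}

An explicit non-normal example is $\Reg_\Lambda (3 \bh)$ for $n = 10$ and $\bm = (2, \ldots, 2)$. We do not determine the finite set of exceptional $p$ in~(2).

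Our last result is about the set $\calZ (p \bh)$ on which all semi-invariants of non-zero weight vanish. For $\delta < 1$ and large $p$, it is shown in~\cite[Section~4]{BobHom} that $\calZ (p \bh)$ is a set theoretic complete intersection and that the coordinate ring is free over the ring of semi-invariants. Results of this kind for large dimension vectors are also known for regular modules over tame canonical algebras~\cite{BobTame} and for extended Dynkin quivers~\cite{RieZwa}. L\H{o}rincz~\cite{Lor} proved reducedness for large multiples of prehomogeneous dimension vectors of quivers. We obtain the exact range of $p$ and decide reducedness within it. The case $p = 1$ is trivial, since then every regular function is a semi-invariant. Put
\begin{gather*}
|\bm| = m_1 + \cdots + m_n, \qquad s = |\bm| + p + 1 - n, \\
g_p (t) = (t - 1) (p + t + 1) - e (t) - \sum_{i \in [1, n]} (\min (t, m_i) - 1).
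\end{gather*}

\begin{theo} \label{theozero}
For a canonical algebra $\Lambda$ and $p \geq 2$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $k [\mod_\Lambda (p \bh)]$ is a free $\SI [\mod_\Lambda (p \bh)]$-module.
\item[(b)] $k [\Reg_\Lambda (p \bh)]$ is a free $\SI [\Reg_\Lambda (p \bh)]$-module.
\item[(c)] $\dim \calZ (p \bh) = a (p \bh) - s$.
\item[(d)] $g_p (t) \geq 0$ for all $t \in [2, p]$.
\end{enumerate}
They never hold if $\delta \geq 1$. If $\delta < 1$, then there is a least $p_0 \geq 2$ satisfying~\textup{(d)}, and they hold precisely for $p \geq p_0$.

Assume that they hold. Then $\calZ (p \bh)$ is a set theoretic complete intersection. The semi-invariants of non-zero weight generate a radical ideal if and only if all inequalities in~\textup{(d)} are strict, and in that case the number of irreducible components of $\calZ (p \bh)$ is
\[
\bigl( p - n + \tfrac{1}{m_1} + \cdots + \tfrac{1}{m_n} \bigr) \, m_1 \cdots m_n.
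\]
\end{theo}

For $n = 3$ one finds $p_0 = 3$ if some $m_i$ equals $2$, and $p_0 = 4$ otherwise. For $n = 7$ and $\bm = (2, \ldots, 2)$ one finds $p_0 = 11$, whereas the bound of~\cite{BobHom} is $32$. Our number of components corrects the one printed in the arXiv version of~\cite[Theorem~3]{BobHom}. The parametrization of the components given there agrees with ours, and the discrepancy arises only in the final summation.

Section~\ref{sectcan} fixes notation and contains two numerical lemmas. In Section~\ref{sectvar} we describe module schemes locally by linear equations and deduce Theorems~\ref{theoexact} and~\ref{theojets}. Section~\ref{sectreg} contains the proof of Theorem~\ref{theoreg}. In Section~\ref{sectinv} we stratify $\calZ (p \bh)$, and in Section~\ref{sectzero} we prove Theorem~\ref{theozero}.

\section{Preliminaries on canonical algebras} \label{sectcan}

The facts recalled in~\ref{can}--\ref{cat} can be found in~\cite[3.7]{Rin} and~\cite[Section~2]{BobReg}.

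\subsection{} \label{can}
Fix $n \geq 3$, integers $m_1, \ldots, m_n \geq 2$, and distinct non-zero scalars $\lambda_3, \ldots, \lambda_n$. The quiver of $\Lambda$ consists of $n$ arms leading from a vertex $\infty$ to a vertex $0$. The $i$-th arm has vertices $(i, j)$, $j \in [0, m_i]$, where $(i, 0) = 0$ and $(i, m_i) = \infty$. A $\Lambda$-module $M$ is given by finite dimensional spaces $M_x$ and linear maps $M_{i, j} : M_{(i, j)} \to M_{(i, j - 1)}$, $j \in [1, m_i]$, whose products $M_{[i]} = M_{i, 1} \cdots M_{i, m_i}$ satisfy
\[
M_{[i]} = M_{[1]} + \lambda_i M_{[2]}, \qquad i \in [3, n].
\]
We abbreviate $\dim_k \Hom_\Lambda (M, N)$ to $[M, N]$ and $\dim_k \Ext_\Lambda^l (M, N)$ to $[M, N]^l$.

\subsection{} \label{form}
For an integer vector $\bd$ indexed by the vertices put
\[
\rk \bd = d_0 - d_\infty, \qquad u_{i, j} (\bd) = d_{(i, j - 1)} - d_{(i, j)}.
\]
Thus $\sum_j u_{i, j} (\bd) = \rk \bd$ for each $i$. The Ringel form is defined by $\langle \bdim M, \bdim N \rangle = [M, N] - [M, N]^1 + [M, N]^2$. It satisfies $\langle \bd, \bh \rangle = \rk \bd = - \langle \bh, \bd \rangle$ and
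\begin{equation} \label{eqform}
\langle \bd, \be \rangle + \langle \be, \bd \rangle = \sum_{i, j} u_{i, j} (\bd) \, u_{i, j} (\be) - (n - 2) \rk \bd \, \rk \be.
\end{equation}

\subsection{} \label{cat}
Let $\calP$, $\calR$ and $\calQ$ be the additive subcategories generated by the indecomposable modules of positive, zero and negative rank, respectively. There are no non-zero maps from a later class in this list to an earlier one, and $\Ext_\Lambda^1$ vanishes from an earlier class to a later one. Modules from $\calP$ and $\calR$ have projective dimension at most $1$, and modules from $\calR$ and $\calQ$ have injective dimension at most $1$.

Let $\bP$ and $\bQ$ be the sets of dimension vectors occurring in $\calP$ and $\calQ$. A vector $\bd \neq 0$ lies in $\bP$ if and only if $d_0 > d_\infty \geq 0$ and all $u_{i, j} (\bd) \geq 0$. It lies in $\bQ$ if and only if $d_\infty > d_0 \geq 0$ and all $u_{i, j} (\bd) \leq 0$.

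The modules in $\calR$ are called regular. They form an exact abelian subcategory with two kinds of simple objects. The homogeneous ones have dimension vector $\bh$, and all their maps are non-zero. The others are the modules $R_{i, j}$, $i \in [1, n]$, $j \in [1, m_i]$, which we index so that
\[
[M, R_{i, j}] = \dim_k \Coker M_{i, j}, \qquad \langle \bd, \bdim R_{i, j} \rangle = u_{i, j} (\bd).
\]
The only non-zero differences of $\bdim R_{i, j}$ are $u_{i, j} = 1$ and $u_{i, j - 1} = -1$, the second index being read modulo $m_i$. Its coordinate at $0$ is $1$ for $j = 1$ and $0$ otherwise.

We write $t (M)$ for the rank of a maximal direct summand of $M$ lying in $\calP$. It equals $[M, R]$ for a general homogeneous simple regular module $R$, that is, the dimension of the cokernel of a general member of the pencil $x M_{[1]} + y M_{[2]}$. Hence $t (M)$ is upper semicontinuous. A module $M$ of dimension vector $p \bh$ is regular if and only if $t (M) = 0$.

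\subsection{} \label{balanced}
Call $\bd$ balanced if $|u_{i, j} (\bd) - u_{i, l} (\bd)| \leq 1$ for all $i$, $j$ and $l$. The next lemma is the integral form of~\cite[Lemma~1.7]{BobHom}.

\begin{lemm}
If $\rk \bd = t \geq 0$, then $\langle \bd, \bd \rangle \geq t^2 - e (t) \geq - \delta t^2$. The first inequality is an equality if and only if $\bd$ is balanced. Moreover,
\[
e (t + 1) - e (t) = 2 (\delta + 1) t + \sum_{i \in [1, n]} \frac{r_i (t)}{m_i}.
\]
\end{lemm}

\begin{proof}
The sum of the squares of $m_i$ integers with sum $t$ is smallest exactly when they differ by at most $1$, and it then equals $(t^2 + r_i (t) (m_i - r_i (t))) / m_i$. Together with~\eqref{eqform} this gives the first two claims. The last one is immediate from the definition of $e$, because $2 (\delta + 1) = \sum_i (1 - 1 / m_i)$.
\end{proof}

\subsection{} \label{top}
The following lemma will reduce Theorem~\ref{theoexact} to vectors of rank $p$.

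\begin{lemm}
If $1 \leq t < p$ and $e (t) \geq t (p + t)$, then
\[
e (p) - 2 p^2 > e (t) - t (p + t).
\]
\end{lemm}

\begin{proof}
Since $e (t) \leq (\delta + 1) t^2$, we have $\delta + 1 \geq (p + t) / t$. By Lemma~\ref{balanced}, $e (p) - e (t) \geq (\delta + 1) (p - t) (p + t - 1)$. Hence the difference of the two sides is at least
\[
(p - t) \Bigl( \frac{(p + t) (p + t - 1)}{t} - (2 p + t) \Bigr) = \frac{(p - t) (p^2 - p - t)}{t} > 0. \qedhere
\]
\end{proof}

\section{Preliminaries on module varieties \\ and proofs of Theorems~\ref{theoexact} and~\ref{theojets}} \label{sectvar}

In~\ref{setup}--\ref{proofjets} the algebra $\Lambda$ is tilted or concealed-canonical. From~\ref{proofexact} to the end of the paper it is canonical.

\subsection{} \label{setup}
The algebra $\Lambda$ is triangular and has global dimension at most $2$. Its Grothendieck group carries a linear form $\rk$ with the following property. If $\calX$ and $\calY$ are the additive subcategories generated by the indecomposable modules of positive and of non-positive rank, then
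\[
[N, P] = 0 = [P, N]^1, \qquad \pd_\Lambda P \leq 1, \qquad \id_\Lambda N \leq 1
\]
for all $P \in \calX$ and $N \in \calY$. For a tilted algebra one takes the total dimension in the Grothendieck group of the hereditary algebra~\cite{HapRin}. For a concealed-canonical algebra one takes the rank of sheaves~\cite{LenMel}. In the canonical case $\calX = \calP$, and $\calY$ is generated by $\calR$ and $\calQ$.

Fix a dimension vector $\bd$. Let $X$ be the affine scheme of tuples of matrices of the sizes prescribed by $\bd$ which satisfy a minimal set of relations of $\Lambda$. The variety $\mod_\Lambda (\bd)$ is $X_{\mathrm{red}}$, and $\GL (\bd) = \prod_x \GL (d_x)$ acts on it by base change. The number of variables minus the number of equations is
\[
a (\bd) = \dim \GL (\bd) - \langle \bd, \bd \rangle,
\]
so every component of $X$ has dimension at least $a (\bd)$. The scheme $X$ is connected, because every orbit closure contains the semisimple module.

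For modules $P$ and $N$ let $Z (N, P)$ be the space of cocycles, that is, of tuples $U$ for which $\left[ \begin{smallmatrix} P & U \\ 0 & N \end{smallmatrix} \right]$ is a module. Its quotient by the coboundaries is $\Ext_\Lambda^1 (N, P)$. The tangent space $T_M X$ is $Z (M, M)$, whence
\begin{equation} \label{eqtangent}
\dim_k T_M X = a (\bd) + [M, M]^2.
\end{equation}
In particular, $X$ is smooth of dimension $a (\bd)$ at $M$ if $[M, M]^2 = 0$. See~\cite[Section~3]{BobReg} for these facts.

\subsection{} \label{strata}
A module lies in $\calX$ if and only if all its non-zero submodules have positive rank. It lies in $\calY$ if and only if none of its quotients has positive rank. Hence the corresponding subsets $\calX (\bd')$ and $\calY (\bd'')$ of module varieties are open. They are smooth by~\eqref{eqtangent}, and irreducible (if non-empty) by~\cite[Proposition~3.1]{BarSch} and its dual.

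Following~\cite[4.1]{BobReg}, we divide $X$ into finitely many strata
\[
\calC = \{ M \simeq P \oplus N \mid P \in \calX (\bd'), \ N \in \calY (\bd'') \}, \qquad \bd' + \bd'' = \bd.
\]
Each non-empty stratum is an irreducible constructible set of dimension $a (\bd) + \langle \bd'', \bd' \rangle$.

\begin{lemm}
Let $0 \to P \to P' \oplus N' \to N \to 0$ be a non-split exact sequence with $P, P' \in \calX$ and $N, N' \in \calY$. Then $\bdim P' \neq \bdim P$. If $\Lambda$ is canonical and $N \in \calQ$, then $\rk P' < \rk P$.
\end{lemm}

\begin{proof}
The induced map $f : P \to P'$ is not an isomorphism, and $\rk P' = \rk P - \rk \Ker f + \rk \Coker f$. Here $\Ker f \in \calX$, and $\Coker f$ is a quotient of $N$. If $\Ker f \neq 0$, then $\rk P' < \rk P$. Otherwise $\bdim P' - \bdim P = \bdim \Coker f \neq 0$, and this vector has negative rank when $N \in \calQ$.
\end{proof}

\subsection{} \label{chart}
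Let $\bd = \bd^1 + \cdots + \bd^l$. Let $S$ be a smooth irreducible open subscheme of the product of the corresponding module schemes, such that $[M^i, M^j]^1 = 0$ for all $(M^1, \ldots, M^l) \in S$ and $i < j$. Let $E \subset X$ be the subscheme of block upper triangular tuples whose diagonal lies in $S$. Put
\[
T = \GL (\bd) \times E, \qquad \psi : T \to X, \quad \psi (g, M) = g \cdot M.
\]
Conjugation by block scalar matrices contracts $E$ onto $S$, so $T$ is connected. For two blocks the next lemma is a scheme version of~\cite[Proposition~3.1]{BobZwa}.

\begin{lemm}
The morphism $\psi$ is smooth.
\end{lemm}

\begin{proof}
We check the infinitesimal criterion. Let $A$ be a finite dimensional commutative local $k$-algebra, and let $\varepsilon \neq 0$ be an element of its maximal ideal which is annihilated by that ideal. Let $M \in X (A)$, and suppose that a lift of $M$ to $T$ is given modulo $\varepsilon$. After lifting the group element and acting by its inverse, we may assume that $M$ is block upper triangular modulo $\varepsilon$.

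Let $\overline{M} \in X (k)$ be the reduction of $M$. The part of the first block column of $M$ below the diagonal has the form $\varepsilon U$, and the relations say that $U \in Z (M^1, \overline{M} / M^1)$. As $[M^1, \overline{M} / M^1]^1 = 0$, the cocycle $U$ is a coboundary. So it is removed by a base change congruent to the identity modulo $\varepsilon$. Treating the other block columns in turn, we obtain the required lift over $A$.
\end{proof}

\subsection{} \label{generic}
Given a stratum $\calC$, we apply~\ref{chart} with $S = \calX (\bd') \times \calY (\bd'')$. Then $E$ is the scheme of triples $(P, N, U)$ with $U \in Z (N, P)$. The essential point is that its equations are linear in $U$.

\begin{lemm}
The scheme $X$ is generically smooth. If $\calC$ is dense in $X$, then $X$ is smooth at every point of $\calC$.
\end{lemm}

\begin{proof}
Since $[N, P] = 0$ on $S$, the coboundaries form a vector bundle over $S$. Over the open subset of $S$ where $[N, P]^1 = 0$, the linear equations defining $E$ have constant rank, so $E$ is smooth there. By Lemma~\ref{chart}, $X$ is smooth at $P \oplus N$ whenever $[N, P]^1 = 0$.

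By Lemma~\ref{strata}, $\psi^{-1} (\calC)$ is the closed subset of $T$ on which $U$ is a coboundary. If $P \oplus N$ is an interior point of $\calC$, then this subset contains a neighbourhood of $0$ in $Z (N, P)$, and so $[N, P]^1 = 0$. This gives the first claim. If $\calC$ is dense, then $\psi^{-1} (\calC)$ is dense because $\psi$ is open. Hence it equals $T$, and $[N, P]^1 = 0$ on the whole of $S$.
\end{proof}

Consequently, every open subscheme of $X$ of dimension $a (\bd)$ is reduced, being a generically reduced local complete intersection.

\subsection{} \label{jets}
Let $\pi_r : X_r \to X$ send a jet to its centre. Dividing by $\varepsilon$ is the usual way to handle jets at the vertex of a cone (compare~\cite{Bud, Mus}). The charts $T$ make this possible along every stratum.

\begin{prop}
For every stratum $\calC$ and every $r \geq 1$,
\[
\dim \pi_r^{-1} (\calC) \leq \dim X_{r - 1} + \dim \calC.
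\]
\end{prop}

\begin{proof}
Let $T^0 = \GL (\bd) \times S$ be the subscheme $U = 0$ of $T$. It is smooth and irreducible, and $\psi (T^0) = \calC$. Let $c$ be the relative dimension of $\psi$. By smoothness, for each $q \geq 0$ the map $T_q \to X_q \times_X T$ is surjective with fibres of dimension $q c$. In particular, $\dim T_{r - 1} \leq \dim X_{r - 1} + r c$.

Let $\Gamma \subset T_r$ be the set of jets centred on $T^0$. Such a jet has the form $(y, \varepsilon U)$, where $y$ is an $r$-jet of $T^0$ and $U$ is a tuple of matrices over $k [\varepsilon] / (\varepsilon^r)$. By linearity, the equations of $T$ hold for $(y, \varepsilon U)$ modulo $\varepsilon^{r + 1}$ if and only if they hold for $(y, U)$ modulo $\varepsilon^r$. Hence $\Gamma$ maps onto $T_{r - 1}$, and a fibre of this map is the space of lifts of an $(r - 1)$-jet of $T^0$ to an $r$-jet. Therefore
\[
\dim \Gamma = \dim T_{r - 1} + \dim T^0 \leq \dim X_{r - 1} + r c + \dim T^0.
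\]
On the other hand, every fibre of $T^0 \to \calC$ has dimension at least $\dim T^0 - \dim \calC$. So $\Gamma$ maps onto $\pi_r^{-1} (\calC)$ with all fibres of dimension at least $r c + \dim T^0 - \dim \calC$. The claim follows by subtraction.
\end{proof}

\subsection{} \label{proofjets}
We prove Theorem~\ref{theojets}. Proposition~\ref{jets} gives $\dim X_r \leq \dim X_{r - 1} + \dim X$, hence $\dim X_r \leq (r + 1) \dim X$. The jets of the smooth locus of $X_{\mathrm{red}}$ give the opposite inequality. This proves~(1).

Under the assumption of~(2), $X$ has a component of dimension $a = a (\bd)$. Suppose that $X$ is irreducible. Then it is a reduced complete intersection of dimension $a$. By Lemma~\ref{generic}, its singular locus is covered by strata of dimension smaller than $a$. Proposition~\ref{jets} and~(1) yield
\begin{equation} \label{eqsing}
\dim \pi_r^{-1} (\Sing X) < (r + 1) a.
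\end{equation}
Counting equations shows that every component of $X_r$ has dimension at least $(r + 1) a$. So the jets of the smooth locus are dense in $X_r$, and $X_r$ is irreducible. The tangent spaces at singular points have dimension greater than $a$, so~\eqref{eqsing} for $r = 1$ gives $\dim \Sing X \leq a - 2$. Thus $X$ is normal by Serre's criterion.

In characteristic zero, a variety which is a local complete intersection has rational singularities if and only if all its jet schemes are irreducible~\cite{Mus}. So irreducibility implies all the other conditions in~(2). Each of them implies irreducibility, since $X = X_0$ is connected. \qed

\subsection{} \label{proofexact}
We prove Theorem~\ref{theoexact}. From now on $\Lambda$ is canonical, $X$ is the scheme of modules of dimension vector $p \bh$, and $a = a (p \bh)$. The strata of $X$ are indexed by the dimension vector $\bd \in \bP$ of the summand from $\calP$, and we denote them by $\calC (\bd)$. Every $\bd \in \bP$ with $d_0 \leq p$ occurs, because $p \bh - \bd \in \bQ$ if $\bd \neq 0$. The stratum $\calC (0)$ is the open set of regular modules. For $t = \rk \bd$, Lemma~\ref{balanced} gives
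\begin{equation} \label{eqstratum}
\dim \calC (\bd) = a - p t - \langle \bd, \bd \rangle \leq a + e (t) - t (p + t),
\end{equation}
with equality exactly for balanced $\bd$. Balanced vectors occur for every $t \in [1, p]$.

If $e (p) \leq 2 p^2$, then by Lemma~\ref{top} all strata with $1 \leq t < p$ have dimension smaller than $a$, and $X$ is a reduced complete intersection. If $e (p) < 2 p^2$, the same bound holds for $t = p$. Then $X$ is irreducible, and Theorem~\ref{theojets} applies.

If $e (p) = 2 p^2$, the components other than $\Reg_\Lambda (p \bh)$ correspond to the balanced vectors with $d_0 = p$ and $d_\infty = 0$. Such a vector is determined by the positions of the $r_i (p)$ larger differences on the $i$-th arm, for each $i$. This gives the stated number.

If $e (p) > 2 p^2$, then $\dim X = a + e (p) - 2 p^2$ by Lemma~\ref{top}, so $X$ is not equidimensional. In the last two cases $\mod_\Lambda (p \bh)$ is connected and reducible, hence not normal. \qed

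\subsection{} \label{low}
We record a local form of this argument.

\begin{lemm}
Assume that $e (l) < l (p + l)$ for all $l \in [1, t]$, which is the case if $\delta t < p$. Then the open subscheme $\{ M \mid t (M) \leq t \}$ of $X$ is reduced and contained in $\Reg_\Lambda (p \bh)$.
\end{lemm}

\begin{proof}
By~\eqref{eqstratum} it is the union of $\calC (0)$ and of strata of dimension smaller than $a$. So it is irreducible of dimension $a$, and reduced by~\ref{generic}.
\end{proof}

\section{Proof of Theorem~\ref{theoreg}} \label{sectreg}

We write $\Reg = \Reg_\Lambda (p \bh)$. For $\delta < 1$ the assertion is contained in Theorem~\ref{theoexact}, so let $\delta \geq 1$. By~\cite[Theorem~1]{BobZwa}, $\Reg$ is regular in codimension one. Hence it is normal as soon as it is Cohen--Macaulay. We treat $\delta = 1$ in~\ref{boundary}, and prove non-normality for $\delta > 1$ in~\ref{sheaves}--\ref{nonnormal}.

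\subsection{} \label{boundary}
Let $\delta = 1$. If some $m_i$ does not divide $p$, then $e (p) < 2 p^2$ and Theorem~\ref{theoexact} applies again. Otherwise $X$ is a reduced complete intersection with two components, $\Reg$ and $Y$. We have $t (M) = p$ on $Y$, that is, all $M_{[i]}$ vanish on $Y$.

Thus $Y$ is a component of the product of the $n$ varieties $\{ M_{i, 1} \cdots M_{i, m_i} = 0 \}$. So it is a product of orbit closures for equioriented quivers of type $\mathbb{A}$, and these are Cohen--Macaulay~\cite{LakMag}. The variety $\Reg$ is linked to $Y$ by a complete intersection, hence it is Cohen--Macaulay by~\cite{PesSzp}, and therefore normal. Its dualizing sheaf is $I_Y \, \omega_X$, where $I_Y$ is the ideal of $Y$ in $X$.

Let $\operatorname{char} k = 0$, let $\omega$ generate $\omega_X$, and choose a resolution of singularities of $\Reg$. By~\cite[Corollary~5.4]{dFD}, a reduced equidimensional scheme with $\dim X_r = (r + 1) \dim X$ for all $r$ has all Jacobian discrepancies at least $-1$. For a complete intersection these discrepancies are the orders of $\omega$ along divisors. So, by Theorem~\ref{theojets}(1), $\omega$ has at most simple poles on the resolution.

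The singular points of $X \setminus Y$ lie in strata of dimension smaller than $a$. Hence~\eqref{eqsing} holds for $X \setminus Y$, and this variety has rational singularities. All poles of $\omega$ therefore lie over $Y$, so every section of $I_Y \, \omega_X$ is regular on the resolution. By Kempf's criterion, $\Reg$ has rational singularities. This proves~(1).

\subsection{} \label{sheaves}
Let $\delta > 1$ for the rest of the section. Normality is preserved by extensions of the algebraically closed base field, so we may assume that $k$ is uncountable. ``Very general'' means outside a countable union of proper closed subsets.

By~\cite{GeiLen}, $\Lambda$ is derived equivalent to the hereditary category $\coh \bbX$ of coherent sheaves on a weighted projective line. We identify the Grothendieck groups, their bilinear forms and the rank functions. Modules from $\calP$ become vector bundles, and regular modules become the sheaves of finite length. A module $Q \in \calQ$ becomes $K [1]$ for a vector bundle $K$.

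For $P \in \calP$ we have $\Ext_\Lambda^1 (Q, P) = \Hom_{\bbX} (K, P)$. The middle term $M$ of the extension given by $\varphi : K \to P$ is $\Coker \varphi \oplus (\Ker \varphi) [1]$, so
\begin{equation} \label{eqcone}
t (M) = \rk P - \rk \varphi.
\end{equation}
Let $K' = K (- \vec{c} \,)$, where $\vec{c}$ is the class of an ordinary point. Its class is $[K] - (\rk K) \bh$. For each homogeneous simple regular module $R$, the bundle $K'$ is isomorphic to the common kernel of all maps $K \to R$.

The following parameter count is well known in related settings; see~\cite{Sch} for quivers.

\begin{lemm}
Let $F = P$ for a very general $P \in \calP (\bd')$, or $F = K'$ for a very general $K [1] \in \calQ (\bd'')$. Then $\langle [I], [F / I] \rangle \geq 0$ for every subsheaf $I \subset F$.
\end{lemm}

\begin{proof}
The sheaves $F$ form a flat family over the smooth irreducible variety $B = \calP (\bd')$ or $B = \calQ (\bd'')$. Its Kodaira--Spencer maps $T_b B \to \Ext^1 (F, F)$ are surjective by~\ref{setup}. The tangent space $\Theta$ of the relative Quot scheme at $(b, I)$ fits into an exact sequence
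\[
0 \to \Hom (I, F / I) \to \Theta \to T_b B \to \Ext^1 (I, F / I).
\]
The last map is onto, because $\coh \bbX$ is hereditary. So $\dim \Theta = \dim B + \langle [I], [F / I] \rangle$. The pairs $(b, I)$ violating the inequality therefore lie on countably many varieties of dimension smaller than $\dim B$.
\end{proof}

\subsection{} \label{critical}
Let $\bd \in \bP$ satisfy $d_\infty = 0$ and $d_0 = t \in [2, p - 1]$, and put $\bd'' = (p - 1) \bh - \bd \in \bQ$. We call $\bd$ critical if the following two conditions hold.
\begin{enumerate}
\item[(i)] $\langle \bd, \bd \rangle = 2 - (p + 1) t$, or equivalently $\langle \bd'', \bd \rangle = 2 t - 2$.
\item[(ii)] For very general $P \in \calP (\bd)$ and $K [1] \in \calQ (\bd'')$, the rank $\rho$ of every non-zero map $K' \to P$ satisfies $\delta (t - \rho) < p - 1$.
\end{enumerate}
For example, let $n = 10$, $\bm = (2, \ldots, 2)$ and $p = 3$. The balanced vector with $t = 2$ is critical, since $\langle \bd, \bd \rangle = -6$ and $\delta = 3 / 2$.

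\begin{lemm}
A critical vector exists for every sufficiently large $p$.
\end{lemm}

\begin{proof}
Let $t$ be the least common multiple of $m_1, \ldots, m_n$ among those satisfying $\delta t \geq p + 1$. Then $t = p / \delta + O (1)$, and $\nu = \delta t^2 - (p + 1) t + 2$ is a positive integer of size $O (p)$. By Lagrange's theorem, $\nu = y_1^2 + \cdots + y_4^2$ with integers $y_i \geq 0$. Their sum $y$ is $O (\sqrt{p})$. As $\delta > 1$, for large $p$ we have $y_i \leq t / m_i$ and
\begin{equation} \label{eqroom}
t + y < p - 1.
\end{equation}
Note that $n > 2 (\delta + 1) > 4$. Define $\bd \in \bP$ by $d_\infty = 0$ and $u_{i, j} (\bd) = t / m_i$, except that
\[
u_{i, 1} (\bd) = t / m_i + y_i, \qquad u_{i, 2} (\bd) = t / m_i - y_i \qquad \text{for } i \in [1, 4].
\]
By~\eqref{eqform}, $\langle \bd, \bd \rangle = - \delta t^2 + \nu$, which is~(i).

For~(ii), let $\be$ be the class of the image $I$ of a map $K' \to P$ of rank $\rho > 0$. We apply Lemma~\ref{sheaves} to the image and to the kernel. Since $[K'] = \bd - (p - 1 + t) \bh$, we obtain
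\[
\langle \be, \bd - \be \rangle \geq 0, \qquad \langle \bd - \be, \be \rangle + (p - 1 + t) \rho \geq 0.
\]
Adding these and using Lemma~\ref{balanced} gives
\[
\langle \bd, \be \rangle + \langle \be, \bd \rangle + (p - 1 + t) \rho \geq 2 \langle \be, \be \rangle \geq - 2 \delta \rho^2.
\]
The sheaf $I$ is a vector bundle, so $u_{i, j} (\be) = \dim_k \Hom (I, R_{i, j}) \geq 0$, and hence $u_{i, j} (\be) \in [0, \rho]$. Thus~\eqref{eqform} gives $\langle \bd, \be \rangle + \langle \be, \bd \rangle \leq (y - 2 \delta t) \rho$. It follows that $2 \delta (t - \rho) \leq p - 1 + t + y$, and~\eqref{eqroom} yields~(ii).
\end{proof}

\subsection{} \label{nonnormal}
The next proposition completes the proof of Theorem~\ref{theoreg}.

\begin{prop}
If a critical vector exists, then $\Reg$ is not normal.
\end{prop}

\begin{proof}
Let $\bd$ be critical, and let $t$ and $\bd''$ be as in~\ref{critical}.

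\emph{Step 1: $[Q, P]^1 = 0$ for a general pair $(P, Q) \in \calP (\bd) \times \calQ (\bd'')$.} Otherwise every pair admits a non-split extension. For a very general pair, its middle term lies in $\Reg_\Lambda ((p - 1) \bh)$ by~(ii), \eqref{eqcone} and Lemma~\ref{low}. So does its degeneration $P \oplus Q$. By~(i), however, these sums are dense in a stratum of dimension $a ((p - 1) \bh) + 2 t - 2$. This exceeds $\dim \Reg_\Lambda ((p - 1) \bh)$, a contradiction.

\emph{Step 2: a local model.} Let $S$ be the smooth irreducible variety of triples $(P, R, Q)$, where $(P, Q) \in \calP (\bd) \times \calQ (\bd'')$ satisfies $[Q, P]^1 = 0$ and $R \in \mod_\Lambda (\bh)$ is homogeneous simple regular. The spaces
\[
\Ext_\Lambda^1 (R, P), \qquad \Ext_\Lambda^1 (Q, R), \qquad \Ext_\Lambda^2 (Q, P)
\]
form vector bundles over $S$ of ranks $t$, $t$ and $2 t - 2$. Let $V$ be the closed subscheme of the sum of the first two bundles consisting of the triples $(\sigma, \eta, \xi)$, $\sigma \in S$, whose Yoneda product $\eta \xi$ vanishes.

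We apply~\ref{chart} to $S$. The scheme $E$ consists of the tuples
\[
\begin{bmatrix} P & U_{12} & U_{13} \\ 0 & R & U_{23} \\ 0 & 0 & Q \end{bmatrix}
\]
where $U_{12}$ and $U_{23}$ are cocycles and $\partial U_{13} + \beta (U_{12}, U_{23}) = 0$. Here $\partial$ is a linear map of constant rank, with kernel $Z (Q, P)$ and cokernel $\Ext_\Lambda^2 (Q, P)$, and the bilinear map $\beta$ induces the Yoneda product. Taking the classes of $U_{12}$ and $U_{23}$ therefore defines a morphism $E \to V$ which is a composition of two affine bundles. We obtain smooth morphisms
\[
V \xleftarrow{\ \chi \ } T \xrightarrow{\ \psi \ } X,
\]
with $\chi$ surjective. Since $[Q, P]^1 = 0$, the fibres of $E \to V$ are orbits of the block unitriangular group. Thus each $v \in V$ determines a module $M_v$ up to isomorphism.

By~\eqref{eqtangent}, the tangent space of $X$ at $P \oplus R \oplus Q$ has dimension $a + 2 t - 2$. The tangent space of $V$ at $(\sigma, 0, 0)$ has dimension $\dim S + 2 t$. The relative dimensions of $\chi$ and $\psi$ are constant, as $T$ is connected. Hence
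\begin{equation} \label{eqdimV}
\dim_v V = \dim_{M_v} X + \dim S + 2 - a \qquad \text{for all } v \in V.
\end{equation}

\emph{Step 3: the regular component in the model.} Let $V^\circ \subset V$ be the open subscheme where $\eta \neq 0$ and $\xi \neq 0$. Its quotient by the two scalings is a closed subscheme $\Sigma$ of a $\bbP^{t - 1} \times \bbP^{t - 1}$-bundle over $S$. It is given by $2 t - 2$ equations of bidegree $(1, 1)$.

Let $v = (\sigma, \eta, \xi) \in V^\circ$, and write $Q = K [1]$. The extension $P_\eta$ of $R$ by $P$ is a vector bundle, because $R$ is a simple sheaf and $\eta \neq 0$. The module $M_v$ is given by a map $\varphi : K \to P_\eta$ which lifts $\xi : K \to R$. This map is non-zero, and it restricts to a map $K' \to P$ of the same rank. If $\sigma$ is very general, then~(ii) and~\eqref{eqcone} give $\delta \, t (M_v) < p$.

This inequality is an open condition, and $\Sigma$ is proper over $S$. After shrinking $S$, it holds on all of $V^\circ$. By Lemma~\ref{low} and~\eqref{eqdimV}, $V^\circ$ is then reduced of dimension $\dim S + 2$, and $M_v \in \Reg$ for $v \in V^\circ$. So $\Sigma$ is reduced of dimension $\dim S$. Shrinking again, we may assume that $S$ is affine and that $\Sigma \to S$ is finite. By B\'ezout's theorem every fibre has length $\binom{2 t - 2}{t - 1} \geq 2$. Hence the map $k [S] \to k [\Sigma]$ is not surjective.

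If $\eta = 0$ or $\xi = 0$, then $P$ or $Q$ is a direct summand of $M_v$, so $M_v$ is not regular. Let $W$ be the closure of $V^\circ$, with its reduced structure. As $\chi$ and $\psi$ are open maps, we conclude that $\psi^{-1} (\Reg) = \chi^{-1} (W)$.

\emph{Step 4: conclusion.} Suppose that $\Reg$ is normal. Then so is $W$, by smoothness. Any $f \in k [\Sigma]$ defines a regular function on $V^\circ$ which is integral over $k [S]$. By normality it extends to $W$. The extension is invariant under scaling, so $f (\sigma, \eta, \xi) = f (\sigma, 0, 0)$. Since $\Sigma$ is reduced, $f$ comes from $k [S]$. This contradicts Step~3.
\end{proof}

\section{Preliminaries on semi-invariants} \label{sectinv}

In this section the type of $\Lambda$ and the integer $p \geq 1$ are arbitrary. We keep the notation of~\ref{proofexact}, and write $\Reg = \Reg_\Lambda (p \bh)$ and $\calZ = \calZ (p \bh)$.

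\subsection{} \label{generators}
The ring of semi-invariants is the ring of invariants of $\prod_x \mathrm{SL} (p)$. It is the direct sum of its weight spaces, where $f$ has weight $\theta$ if $f (g \cdot M) = \prod_x (\det g_x)^{\theta_x} f (M)$. Examples are the functions $\det M_{i, j}$ and the $p + 1$ coefficients of the binary form
\[
F_M (x, y) = \det (x M_{[1]} + y M_{[2]}).
\]
By results of Skowro\'nski--Weyman~\cite{SkoWey} and Domokos--Lenzing~\cite{DomLen} (see also~\cite[3.3]{BobHom}), these functions generate $\SI [\Reg]$. For $p \geq n - 1$ this ring is a polynomial ring in $s$ variables. For every $p$ its dimension is at least $s$. Indeed, tuples of diagonal matrices show that the coefficients of $F_M$ and the $\det M_{i, j}$ with $j < m_i$ are algebraically independent on $\Reg$.

\begin{lemm}
The restriction map $\SI [\mod_\Lambda (p \bh)] \to \SI [\Reg]$ is an isomorphism.
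\end{lemm}

\begin{proof}
It is surjective by the above. Let $f$ have weight $\theta$, and let $f (M) \neq 0$ for some $M \in \calC (\bd)$. We have to find a point of $\Reg$ where $f$ does not vanish, so we may assume that $\bd \neq 0$.

The automorphisms of $M$ which rescale its summand from $\calP$ show that $\sum_x \theta_x d_x = 0$. Hence $f$ is invariant under the one-parameter subgroup $g_x = c^{d_x} \cdot \mathrm{Id}$, which multiplies $M_{i, j}$ by $c^{u_{i, j} (\bd)}$. Letting $c \to 0$, we obtain a point where $f \neq 0$ and where some matrix $M_{i, j_i}$ is zero on each arm.

The tuples with $M_{i, j_i} = 0$ for all $i$ form an affine space, and it suffices to show that this space lies in $\Reg$. At its general point all the other matrices are invertible. We can therefore change the $M_{i, j_i}$, linearly in a parameter $c$, so that $M_{[2]} = 0$ and $M_{[i]} = c \cdot \mathrm{Id}$ for $i \neq 2$. For $c \neq 0$ this is a regular module.
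\end{proof}

Thus the semi-invariants of non-zero weight generate the same ideal as the $\det M_{i, j}$ and the coefficients of $F_M$. We give $\calZ$ the scheme structure defined by this ideal. Note that $F_M = 0$ if and only if $t (M) > 0$.

\subsection{} \label{zerostrata}
Fix $\bd \in \bP$ with $\bd \neq 0$ and $d_0 \leq p$. Put $\bd'' = p \bh - \bd$ and
\[
J = J (\bd) = \{ (i, j) \mid u_{i, j} (\bd) = 0 \}, \qquad z (\bd) = |\{ i \mid (i, 1) \in J \}|.
\]
For $\alpha \in J$ and $N \in \calY (\bd'')$ the matrix $N_\alpha$ is square. Let $D$ be the subscheme of $\calY (\bd'')$ given by $\det N_\alpha = 0$ for $\alpha \in J$. For $P \in \calP (\bd)$ we have $[P, R_\alpha] = u_\alpha (\bd)$ for all $\alpha$. Hence $P \oplus N \in \calZ$ if and only if $N \in D$. The sets $\calZ \cap \calC (\bd)$ form a coarser stratification than the one used in~\cite[Section~3]{BobHom}, and their dimensions can be computed exactly.

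\begin{lemm}
The scheme $D$ is non-empty if and only if $d_0 + z (\bd) \leq p$. In this case it is irreducible and generically smooth, and $\calZ \cap \calC (\bd)$ is irreducible of dimension $\dim \calC (\bd) - |J|$.
\end{lemm}

\begin{proof}
Put $R_J = \bigoplus_{\alpha \in J} R_\alpha$ and $\be = \bd'' - \bdim R_J$. A module $N \in \calY (\bd'')$ lies in $D$ if and only if $[N, R_\alpha] \neq 0$ for all $\alpha \in J$. The $R_\alpha$ are pairwise non-isomorphic simple objects of $\calR$, and they receive no maps from $\calQ$. So the condition says that the regular part of $N$ maps onto $R_J$. Equivalently, there is an exact sequence
\[
0 \to N' \to N \to R_J \to 0 \qquad \text{with } N' \in \calY (\be).
\]
Since $[R_J, N']^2 = 0$, the spaces $Z (R_J, N')$ form a vector bundle over $\calY (\be)$. Hence $D$ is irreducible or empty.

By~\ref{cat}, we have $\rk \be < 0$, $u_{i, j} (\be) \leq 0$ for all $i$ and $j$, and $e_0 = p - d_0 - z (\bd)$. Thus $D$ is empty if $e_0 < 0$. If $e_0 \geq 0$, then $\be \in \bQ$, and $D$ contains a module $N = R_J \oplus Q$ with $Q \in \calQ$.

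For $\alpha \in J$ write this module as $N = R_\alpha \oplus L$. Then $[L, R_\alpha] = 0$ and $\langle \bdim L, \bdim R_\alpha \rangle = -1$. So there is a cocycle $U \in Z (L, R_\alpha)$ which is not a coboundary. Consider the line through $N$ formed by the extensions with cocycles $c U$, $c \in k$.

For $\beta \in J \setminus \{ \alpha \}$, the function $\det N_\beta$ vanishes on this line, because $L$ maps onto $R_\beta$. The function $\det N_\alpha$ is homogeneous in $c$ of degree $u_\alpha (\bdim R_\alpha) = 1$. It is non-zero for $c \neq 0$, since a non-zero map from the extension to $R_\alpha$ would split it.

So the $|J|$ equations of $D$ have independent differentials at $N$, and $D$ is smooth of codimension $|J|$ there. The claim about $\calZ \cap \calC (\bd)$ now follows from the dimension formula for direct sums~\cite[Corollary~3.4]{BobReg}.
\end{proof}

\section{Proof of Theorem~\ref{theozero}} \label{sectzero}

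We keep the notation of Section~\ref{sectinv} and assume that $p \geq 2$.

\subsection{} \label{dimzero}
Since $g_p (1) = 0$, the equivalence of~(c) and~(d) follows from the next statement.

\begin{prop}
For $t \in [1, p]$, the largest dimension of a set $\calZ \cap \calC (\bd)$ with $\rk \bd = t$ is $a - s - g_p (t)$.
\end{prop}

\begin{proof}
By Lemma~\ref{zerostrata} and~\eqref{eqstratum}, such a set is empty or has dimension $a - p t - \langle \bd, \bd \rangle - |J (\bd)|$. We have
\[
\langle \bd, \bd \rangle \geq t^2 - e (t), \qquad |J (\bd)| \geq \sum_{i \in [1, n]} (m_i - \min (t, m_i)),
\]
and both are equalities for balanced $\bd$. These values give the dimension $a - s - g_p (t)$. There is a balanced $\bd$ of rank $t$ with $d_\infty = 0$ and $z (\bd) = 0$, and for it the set is non-empty.
\end{proof}

\subsection{} \label{range}
Next we describe the range in which~(d) holds.

\begin{lemm}
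If~\textup{(d)} holds for $p$, then $p \geq 2 n - 3 \geq n$, $e (p) < 2 p^2$ and $\delta < 1$, and~\textup{(d)} holds for $p + 1$. If $\delta < 1$, then~\textup{(d)} holds for all large $p$.
\end{lemm}

\begin{proof}
Assume~(d). The first two claims follow from $g_p (2) = p + 3 - 2 n \geq 0$ and from $g_p (p) \geq 0$. Write $r_i = r_i (p)$ and
\[
b_i = \min (p, m_i) - 1 - \frac{r_i (m_i - r_i)}{2 m_i}.
\]
Then $b_i \geq 0$, because $r_i \leq \min (p, m_i)$ and $\min (p, m_i) \geq 2$. As $g_p (p) = (1 - \delta) p^2 - p - 1 - \sum_i b_i$, we get $\delta < 1$.

Clearly $g_{p + 1} (t) \geq g_p (t)$ for $t \in [2, p]$. Put $\kappa_i = 1$ if $m_i > p$ and $\kappa_i = 0$ otherwise, and let $w_i = 2 b_i / p - r_i / m_i - \kappa_i$. By Lemma~\ref{balanced},
\begin{align*}
g_{p + 1} (p + 1) - g_p (p) & = 2 (1 - \delta) p + 1 - \sum_i (r_i / m_i + \kappa_i) \\
& = \tfrac{2}{p} \, g_p (p) + 3 + \tfrac{2}{p} + \sum_i w_i.
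\end{align*}
If $m_i \leq p$, then $w_i \geq - r_i / m_i$. If $m_i > p$, then $w_i = - 2 / p$. Since $p \geq 3$, in both cases $w_i \geq - (1 - 1 / m_i)$. So $\sum_i w_i \geq - 2 (\delta + 1) > -4$. The integer $g_{p + 1} (p + 1) - g_p (p)$ is therefore non-negative, and~(d) holds for $p + 1$.

Finally, $g_p (t) \geq (t - 1) (p - n) - 1 - \max (\delta, 0) \, t^2$. The right hand side is concave in $t$. If $\delta < 1$ and $p$ is large, it is positive at $t = 2$ and at $t = p$. This last estimate is the one used in~\cite[Section~4]{BobHom}.
\end{proof}

\subsection{} \label{free}
We show that~(d) implies~(a), and that~(a) implies~(b). Assume~(d). By Lemma~\ref{range} and Theorem~\ref{theoexact}, $X$ is an integral complete intersection. Grade $k [X]$ by giving the entries of $M_{i, j}$ the degree $m_1 \cdots m_n / m_i$. By~\ref{generators}, the semi-invariants form a polynomial ring on $s$ homogeneous generators. Their common zero set is $\calZ$, which has codimension $s$ by~(c). So they form a regular sequence, and~(a) follows. Moreover, the scheme $\calZ$ is a complete intersection.

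Assume~(a). The ring of semi-invariants is a domain by Lemma~\ref{generators}. So $\det M_{[1]}$ is not a zero divisor in $k [\mod_\Lambda (p \bh)]$. The set where it does not vanish is therefore dense, and it consists of regular modules. Hence $\mod_\Lambda (p \bh) = \Reg$, and~(b) holds.

\subsection{}
We show that~(b) implies~(c). By flatness and~\ref{generators},
\begin{equation} \label{eqflat}
\dim (\calZ \cap \Reg) \leq a - s.
\end{equation}
Since $\dim \calZ \geq a - s$ by Proposition~\ref{dimzero}, it suffices to prove that $\mod_\Lambda (p \bh) = \Reg$. Suppose not. By Lemma~\ref{low}, there is a least $t \in [1, p]$ with $e (t) \geq t (p + t)$, and all modules $M$ with $t (M) < t$ lie in $\Reg$.

Start with the vector $\bd$ given by $d_\infty = 0$, $u_{i, 1} = t$ and $u_{i, j} = 0$ for $j > 1$. For it $\dim \calC (\bd) < a$. Move units one at a time from the $u_{i, 1}$ to other differences on the same arm, until a balanced vector with all $u_{i, 1} > 0$ is reached. For that vector $\dim \calC (\bd) \geq a$. By~\eqref{eqform} and~\eqref{eqstratum}, each move increases $\dim \calC (\bd)$ by $u_{i, 1} - u_{i, j} - 1 \leq t - 1$. Hence some $\bd$ on the way satisfies
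\[
z (\bd) = 0, \qquad a - t < \dim \calC (\bd) < a.
\]

A general point of this stratum has the form $P \oplus Q$ with $P \in \calP$ and $Q \in \calQ$. As $\langle \bdim Q, \bdim P \rangle < 0$, there is a non-split extension $M$ of $Q$ by $P$. By Lemma~\ref{strata}, $t (M) < t$. So $M$ and its degeneration $P \oplus Q$ lie in $\Reg$, and $\calC (\bd) \subset \Reg$. Since $|J (\bd)| \leq |\bm| - n$, Lemma~\ref{zerostrata} gives
\[
\dim (\calZ \cap \Reg) > a - t - |\bm| + n > a - s,
\]
which contradicts~\eqref{eqflat}.

\subsection{}
We now assume~(d) and decide when $\calZ$ is reduced. By~\ref{free}, $\calZ$ is a complete intersection. So it is reduced if and only if it is generically reduced. Its components are the closures of the sets $\calZ \cap \calC (\bd)$ of dimension $a - s$. By Proposition~\ref{dimzero}, a component with $\rk \bd = t \geq 2$ exists if and only if $g_p (t) = 0$.

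Let $M$ lie on such a component. Every member of the pencil $x M_{[1]} + y M_{[2]}$ has corank at least $2$. So all coefficients of $F_M$ have zero differential at $M$. As $p \geq n$, we get $\dim_k T_M \calZ \geq a - |\bm| > a - s$. Thus $\calZ$ is not reduced along this component.

Now consider a component with $\rk \bd = 1$, and pull the equations of $\calZ$ back to the scheme $E$ of triples $(P, N, U)$ from~\ref{generic}. Rescaling $P$ shows that $\det M_\alpha$ is homogeneous in $U$ of degree $u_\alpha (\bd) \in \{ 0, 1 \}$. Likewise, the coefficients of $F_M$ are homogeneous in $U$ of degree $\rk \bd = 1$. For $\alpha \in J$ we have $\det M_\alpha = \det P_\alpha \det N_\alpha$, where $\det P_\alpha$ is invertible.

So $\calZ \cap E$ is defined over $\calP (\bd) \times D$ by equations linear in $U$. By Lemma~\ref{zerostrata}, the base $\calP (\bd) \times D$ has a smooth dense open subset over which these equations have constant rank. Over that subset $\calZ \cap E$ is a vector bundle. By Lemma~\ref{chart}, $\calZ$ is generically smooth along the component.

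Hence $\calZ$ is reduced if and only if all inequalities in~(d) are strict.

\subsection{}
It remains to count the components when these inequalities are strict. Every vector of rank $1$ in $\bP$ is balanced. By~\ref{zerostrata} and~\ref{dimzero}, the components correspond to the vectors $\bd \in \bP$ of rank $1$ with $d_0 + z (\bd) \leq p$. Such a vector is determined by $d_0 \geq 1$ and by the indices $j_i \in [1, m_i]$ with $u_{i, j_i} (\bd) = 1$. Here $z (\bd) = |\{ i \mid j_i \neq 1 \}| \leq n \leq p$. The number of components is therefore
\[
\sum_{j_1, \ldots, j_n} \bigl( p - |\{ i \mid j_i \neq 1 \}| \bigr) = \Bigl( p - \sum_{i \in [1, n]} \frac{m_i - 1}{m_i} \Bigr) m_1 \cdots m_n.
\]
This completes the proof of Theorem~\ref{theozero}. \qed

\end{document}
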